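\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathbb{C}\mathrm{P}}
\newcommand{\rp}{\mathbb{R}\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Hofer--Zehnder capacity of disc tangent bundles of projective spaces without holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short elementary proof of Bimmermann's formulas for the Hofer--Zehnder capacity of the unit disc tangent bundles of $\cp^n$ and $\rp^n$. Both upper bounds follow from one Borsuk--Ulam argument for trigonometric polynomials, with no compactification, holomorphic curves or Floer theory. The lower bound for $\rp^n$ comes from a harmonic oscillator. We also shorten the proof of the magnetic version, for which we still quote a general theorem on holomorphic spheres.
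\end{abstract}

\section{Introduction}
\noindent
The Hofer--Zehnder capacity \cite[Ch.\ 3]{HZ94} records how much a Hamiltonian can oscillate without creating a fast periodic orbit. Let $(M,\omega)$ be a symplectic manifold without boundary, and define Hamiltonian vector fields by $\iota_{X_H}\omega=-\dd H$. A smooth function $H:M\to[0,\infty)$ is \emph{admissible} if
\begin{itemize}
\item it vanishes on a non-empty open set,
\item it equals its maximum outside a compact set,
\item $X_H$ has no non-constant periodic orbit of period at most $1$.
\end{itemize}
Then $c_{HZ}(M,\omega)$ is the supremum of $\max H$ over all admissible $H$. For a Riemannian manifold $N$ we use the metric to transport the canonical 1-form $\lambda$ from $T^*N$ to $TN$, and we write $D_rN=\{(x,v)\in TN : |v|<r\}$.

Even finiteness of $c_{HZ}(D_1N,\dd\lambda)$ is usually proved with symplectic homology, as in \cite{AFO17}, and few exact values are known. The purpose of this article is a simple proof of the following theorem of Bimmermann.

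\begin{thm}[{\cite[Thm.\ A]{Bim23}}]\label{thma}
Let $n\geq1$, and let $l$ be the length of the prime closed geodesics of the Fubini--Study metric on $\cp^n$, respectively of the round metric on $\rp^n$. Then
$$
c_{HZ}(D_1\cp^n,\dd\lambda)=l\qquad\text{and}\qquad c_{HZ}(D_1\rp^n,\dd\lambda)=2l.
$$
\end{thm}

\noindent
The proof in \cite{Bim23} uses moment maps to compactify the disc bundles to $\cp^n\times\cp^n$ and $\cp^n$. The upper bounds then come from the theorem of Hofer and Viterbo \cite{HV92}, applied to an $S^1$-cobordism class of holomorphic spheres. The lower bound for $\rp^n$ comes from period estimates for smooth approximations of a billiard. The approach by compactification was extended to Hermitian symmetric spaces in \cite{Bim24} and to symmetric R-spaces in \cite{Bim25}, where it also gives the Gromov width. For ellipsoids, Bimmermann and Sohn \cite{BS26} use billiards, holomorphic curves and symplectic homology. All proofs of the upper bounds in Theorem \ref{thma} that we know of depend on holomorphic curves.

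We lift the Hamiltonian to a vector space instead, and study its action functional on trigonometric polynomials. The functional is positive on a small sphere. If there were no approximate critical point, the gradient flow would carry this sphere to arbitrarily high levels. On the other hand, the functional is bounded above on loops lying over round circles. These loops are defined by so few equations that, by the Borsuk--Ulam theorem, the sphere can never avoid them. The tools needed are the Euler class, Gronwall's inequality and the Sobolev inequality on the circle. For the lower bound on $\rp^n$ we use a potential whose orbits all have the same period, so there is nothing to estimate.

Theorem \ref{thma} has a magnetic companion. Let $\mathrm{pr}:T\cp^n\to\cp^n$ be the projection, and scale the Fubini--Study form $\omega_{FS}$ so that a line has area $2l$. (In \cite{Bim23}, $l=2\pi$ and this area is $4\pi$.)

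\begin{thm}[{\cite[Thm.\ B]{Bim23}}]\label{thmb}
For every $s\in\R$,
$$
c_{HZ}(D_1\cp^n,\dd\lambda-s\,\mathrm{pr}^*\omega_{FS})=l\left(\sqrt{1+s^2}-|s|\right).
$$
\end{thm}

\noindent
Our coordinates shorten this proof too: the compactification becomes a linear substitution. Here, however, we do not eliminate holomorphic curves, and the upper bound quotes a general theorem of Lu \cite{Lu06}. The proof of Theorem \ref{thma} is independent of it.

\begin{Remark}\normalfont
The variational techniques we use are classical. The quadratic extension of the Hamiltonian and the small sphere are as in \cite[Ch.\ 3]{HZ94}. Finite-dimensional approximation is used in \cite{Rab78}, and the symmetry under time shifts in \cite{FR78,Ben82,EH90}. The weighted gradient condition is Cerami's \cite{Cer78}. Lifting a Hamiltonian from a circle quotient to a vector space is the method of Fortune \cite{For85}, and spaces of circles are a standard tool for closed geodesics \cite{Kli78}. Our potential is the spherical oscillator of Higgs \cite{Hig79}. For $n=2$ the lower bound on $\rp^n$ also follows from the theorem of Ferreira and Ramos \cite{FR21} that the disc bundle of a hemisphere is a symplectic ball. What appears to be new is the intersection property of Lemma \ref{circles}, and the observation that it gives the sharp upper bounds.
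\end{Remark}

\noindent
\textbf{Outline.} Section \ref{sec:linear} describes both tangent bundles in linear coordinates and proves the intersection property. The upper bound in Theorem \ref{thma} is proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. Section \ref{sec:magnetic} proves Theorem \ref{thmb}.

\section{Linear models}\label{sec:linear}
Rescaling the metric multiplies $l$ and the capacities by the same factor. We therefore give $N=\cp^n$ or $\rp^n$ the quotient metric of the unit sphere $S\subset V$, so that $l=\pi$. To treat both spaces at once, put
$$
\begin{array}{llll}
V=\C^{n+1},& I=i,& a=\pi &\quad\text{if } N=\cp^n,\\[2pt]
V=\R^{n+1},& I=0,& a=2\pi &\quad\text{if } N=\rp^n.
\end{array}
$$
Theorem \ref{thma} then says that $c_{HZ}(D_1N,\dd\lambda)=a$. We write $\ip{\cdot}{\cdot}$ for the real Euclidean product, and $u\cdot u'=\sum u_ju'_j$ for the complex bilinear one.

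\subsection{Coordinates}
On $V^2=\{z=(q,p)\}$ we have $\lambda=\ip{p}{\dd q}$. Every Hamiltonian $K$ satisfies $\nabla K=JX_K$, where $J(q,p)=(-p,q)$. Define
$$
L=\sqrt{|q|^2|p|^2-\ip{q}{p}^2},\qquad \mu=\ip{p}{Iq},\qquad G=a(L+\mu).
$$
The flow of $\mu$ is $e^{tI}z=(e^{tI}q,e^{tI}p)$. We call a function \emph{invariant} if this flow preserves it. In the real case $\mu=0$ and every function is invariant. Since $L$ is $|q|$ times the length of the part of $p$ orthogonal to $q$,
\begin{equation}\label{cs}
\ip{p}{w}\leq L(q,p)\qquad\text{whenever } \ip{w}{q}=0 \text{ and } |w|\leq|q|.
\end{equation}
In particular $|\mu|\leq L$, so $G\geq0$.

On $\{q\neq0\}$ we use polar coordinates $(x,v,\rho,\sigma)\in TS\times\R^2$:
\begin{equation}\label{polar}
q=e^{\rho}x,\qquad p=e^{-\rho}(v+\sigma x),\qquad \lambda=\ip{v}{\dd x}+\sigma\,\dd\rho .
\end{equation}
Here $L=|v|$ and $\mu=\ip{v}{Ix}$. Let $\Pi:TS\to TN$ be the differential of the quotient map, so that $|\Pi(x,v)|^2=L^2-\mu^2$. On $\{\mu=0\}$ the vector $v$ is horizontal, and hence $\Pi^*\lambda=\ip{v}{\dd x}$ there. Thus
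$$
R=(\Pi,\rho,\sigma):\{q\neq0,\ \mu=0\}\longrightarrow TN\times\R^2
$$
is a symplectic reduction, with $\ker\dd R_z=\R\, Iz$. If an invariant Hamiltonian equals $F_0\circ R$ on this set, then $R$ maps its trajectories in this set to trajectories of $F_0$.

\subsection{Circles}
For $k\geq1$, let $\Lambda_k$ be the space of trigonometric polynomials $z:\R/\Z\to V^2$ of degree at most $k$, with the $L^2$-norm $\|\cdot\|$. The circle acts on $\Lambda_k$ by time shifts, and \emph{equivariant} always refers to this action. Integrals are over $[0,1]$. Set
$$
A(z)=\int\ip{p}{\dot q}=\frac12\int\ip{J\dot z}{z}.
$$
Given $r>0$, let $\Gamma_k\subset\Lambda_k$ be the set of loops
$$
\xi(t)=\sum_{j=1}^k e^{-2\pi jtJ}\xi_j,\quad \xi_j\in V^2,\qquad\text{with}\quad A(\xi)=\pi\sum_{j=1}^k j|\xi_j|^2=r^2 .
$$
For the complex structure $-J$, this is an ellipsoid in a complex vector space of dimension
$$
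d=k\dim_\R V,
$$
on which time shifts act linearly with positive weights. A complex-valued function $\phi$ of loops has \emph{weight} $j\in\Z$ if $\phi(z(\cdot+t))=e^{2\pi ijt}\phi(z)$. We recall the Borsuk--Ulam theorem for the circle, cf.\ \cite{FR78}.

\begin{Lemma}\label{bu}
Any $d'<d$ continuous functions $\Gamma_k\to\C$ of non-zero weights $n_1,\dots,n_{d'}$ have a common zero.
\end{Lemma}
\begin{proof}
Take linear coordinates in which the time shifts have weights $m_1,\dots,m_d>0$. The map $(\eta_j)\mapsto(\eta_j^{m_j})$, followed by radial projection, sends $S^{2d-1}$ to $\Gamma_k$ and turns the Hopf action into the time shifts. The pulled-back functions form a section of $\mathcal O(n_1)\oplus\dots\oplus\mathcal O(n_{d'})$ over $\cp^{d-1}$. The Euler class of this bundle is $n_1\cdots n_{d'}$ times a generator of $H^{2d'}(\cp^{d-1};\Z)\cong\Z$, so the section has a zero.
\end{proof}

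\begin{Lemma}\label{circles}
Let $N\neq\rp^1$. The image of every continuous equivariant map $\Gamma_k\to\Lambda_k$ contains a loop $z$ with $A(z)\leq\int G(z)$.
\end{Lemma}
\begin{proof}
By \eqref{cs} it suffices to find a loop $z=(q,p)$ in the image such that, at all times,
\begin{equation}\label{circ}
\dot q=a(w+Iq)\qquad\text{with}\quad \ip{w}{q}=0,\quad |w|\leq|q|.
\end{equation}
Write $q(t)=\sum_{|j|\leq k}\hat q_je^{2\pi ijt}$ with $\hat q_j\in\C^{n+1}$. The components of $\hat q_j$ have weight $j$.

\medskip\noindent
\textbf{Complex projective space.} Consider the equations
$$
\hat q_j=0\quad(j\neq0,1),\qquad \overline{\hat q_0}\cdot\hat q_1=0 .
$$
Their weights are non-zero, and their number is $(2k-1)(n+1)+1=d-n<d$. By Lemma \ref{bu} they have a solution in the image. It satisfies \eqref{circ} with $w=i(\hat q_1e^{2\pi it}-\hat q_0)$.

\medskip\noindent
\textbf{Real projective space.} Now $\hat q_{-j}=\overline{\hat q_j}$. Consider the equations
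$$
\hat q_j=0\quad(2\leq j\leq k),\qquad \hat q_0\cdot\hat q_1=0,\qquad \hat q_1\cdot\hat q_1=0 .
$$
Their weights are non-zero, and their number is $(k-1)(n+1)+2=d-(n-1)<d$. So they have a solution in the image. It has the form $q=\hat q_0+u\cos2\pi t+u'\sin2\pi t$, where $\hat q_0,u,u'$ are mutually orthogonal and $|u|=|u'|$. Hence \eqref{circ} holds with $w=\dot q/2\pi$.
\end{proof}

\section{Upper bound}\label{sec:upper}
We first deduce from Lemma \ref{circles} an existence theorem for orbits in $V^2$. For a smooth function $K$ on $V^2$ put
$$
W(z)=\tfrac12\ip{\nabla K(z)}{z}-K(z).
$$
The integral of $W$ along a closed orbit of $X_K$ is the usual action of that orbit.

\begin{Theorem}\label{orbit}
Let $N\neq\rp^1$, and let $K:V^2\to\R$ be smooth and invariant. Assume that
\begin{itemize}
\item[(i)] $K$ vanishes near a point $z_0=(q_0,p_0)$ with $|q_0|=1$ and $\mu(z_0)=0$,
\item[(ii)] outside a compact set, $K$ equals a function $Q\geq G$ that is positively homogeneous of degree two.
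\end{itemize}
Then $X_K$ has a trajectory $y:[0,1]\to\{\mu=0\}$ with $\int W(y)>0$ and $y(1)=e^{\theta I}y(0)$ for some $\theta\in\R$.
\end{Theorem}
\begin{proof}
The letter $C$ denotes constants independent of $k$. By (ii), $W$ has compact support, $X_K$ is globally Lipschitz, and $C_0=\sup(G-K)$ is finite. By (i) and (ii), $|K(z)|\leq C|z-z_0|^4$. For a loop $z$ we write $\bar\mu(z)=\int\mu(z)$.

\medskip\noindent
\textbf{Step 1: a sphere of positive action.} Define an equivariant map $\gamma:\Gamma_k\to\Lambda_k$ by
$$
\gamma(\xi)=z_0+\xi-\bar\mu(\xi)\,(0,Iq_0).
$$
Then $A(\gamma(\xi))=r^2$. Since $\mu$ is quadratic and $\xi$ has mean zero, $\bar\mu(\gamma(\xi))=0$. The Sobolev embedding $H^{1/2}(\R/\Z)\subset L^4$ gives $\|\xi\|_{L^4}\leq Cr$, and so $|\bar\mu(\xi)|\leq Cr^2$. Hence $\int K(\gamma(\xi))\leq Cr^4$ for all $r\leq1$. We fix $r$, independently of $k$, so small that this is at most $\beta:=r^2/2$.

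On $\Lambda_k$ consider the smooth function
$$
\Phi_k(z)=A(z)-\int K(z)-h_k(\bar\mu(z)),\qquad h_k(\nu)=\tfrac{\beta}{4}\log(1+k\nu^2).
$$
It is unchanged by time shifts, and $\Phi_k\geq\beta$ on $\gamma(\Gamma_k)$. The last term is absent in the real case. In the complex case it will force $\mu=0$ in the limit. Note that
\begin{equation}\label{h}
h_k\geq0,\qquad \nu h_k'(\nu)\leq\beta/2,\qquad |h_k'|\leq\beta\sqrt k .
\end{equation}

\medskip\noindent
\textbf{Step 2: approximate critical points.} We claim that for every $k$ there is $z_k\in\Lambda_k$ with
\begin{equation}\label{cerami}
\Phi_k(z_k)\geq\beta,\qquad (1+\|z_k\|)\,\|\nabla\Phi_k(z_k)\|\leq1/k .
\end{equation}
Suppose not. Then the equivariant vector field $Y=(1+\|z\|)\nabla\Phi_k/\|\nabla\Phi_k\|$ is defined and locally Lipschitz near the closed set $\{\Phi_k\geq\beta\}$, and $\dd\Phi_k(Y)>1/k$ on this set. As $Y$ grows linearly, its flow on this set exists for all positive times. After finite time it carries $\gamma$ to a continuous equivariant map $\Gamma_k\to\{\Phi_k>C_0\}$. But by Lemma \ref{circles} the image of this map contains a loop with $\Phi_k(z)\leq\int(G-K)(z)\leq C_0$. This proves the claim.

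\medskip\noindent
\textbf{Step 3: the limit.} Put $\nu_k=\bar\mu(z_k)$ and $\tau_k=h_k'(\nu_k)$. Since $A$ and $\bar\mu$ are quadratic,
$$
\Phi_k(z_k)-\tfrac12\dd\Phi_k(z_k)z_k=\int W(z_k)+\nu_k\tau_k-h_k(\nu_k).
$$
With \eqref{h} and \eqref{cerami} this gives
\begin{equation}\label{action}
\int W(z_k)\geq\frac\beta2-\frac1k+h_k(\nu_k).
\end{equation}
As $W$ is bounded, so is $h_k(\nu_k)$, and therefore $\nu_k\to0$. Moreover, for large $k$ the loop $z_k$ meets the compact set $\operatorname{supp}W$.

Let $P_k$ be the $L^2$-orthogonal projection onto $\Lambda_k$. Then
$$
\nabla\Phi_k(z_k)=J\big(\dot z_k-P_kX_K(z_k)-\tau_kIz_k\big),
$$
so \eqref{h} and \eqref{cerami} give $\|\dot z_k\|\leq C\sqrt k\,(1+\|z_k\|)$. Every smooth loop $u$ satisfies $\|u-P_ku\|\leq\|\dot u\|/k$. We apply this to $u=X_K(z_k)$, for which $\|\dot u\|\leq C\|\dot z_k\|$. Since $K$ is invariant, we find that the path $y_k(t)=e^{-\tau_ktI}z_k(t)$ solves
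$$
\dot y_k=X_K(y_k)+e_k\qquad\text{with}\quad\|e_k\|\leq Ck^{-1/2}\,(1+\|y_k\|_{L^\infty}).
$$
For large $k$ this path meets $\operatorname{supp}W$, so Gronwall's inequality gives $\|y_k\|_{L^\infty}\leq C(1+\|e_k\|)$. Together, these two estimates show that the $y_k$ are uniformly bounded and that $\|e_k\|\to0$. Hence $\|\dot y_k\|$ is bounded, and by Arzel\`a--Ascoli a subsequence converges uniformly to a trajectory $y$ of $X_K$.

We have $y_k(1)=e^{-\tau_kI}y_k(0)$ and the group $\{e^{\theta I}\}$ is compact, so $y(1)=e^{\theta I}y(0)$ for some $\theta$. The function $\mu$ is constant along $y$ because $K$ is invariant, and its value is $\lim\nu_k=0$. Finally, $W$ is invariant, so \eqref{action} gives $\int W(y)\geq\beta/2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thma}]
The annulus $D_1\rp^1$ is symplectomorphic to a punctured disc of area $2\pi$, and the capacity of a disc is its area \cite[Ch.\ 3]{HZ94}. So let $N\neq\rp^1$. Suppose that $H$ is admissible on $D_1N$ with $m=\max H>a$, and extend it by $m$ to $TN$. We construct a function $K$ that contradicts Theorem \ref{orbit}.

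Fix numbers $a<c<b<m$. For $0<\varepsilon\leq1$ define the invariant functions
$$
F=H\circ\Pi+\rho^2+\sigma^2+\mu^2/\varepsilon,\qquad Q=a\left(\sqrt{L^2+\varepsilon|z|^4}+\mu\right).
$$
The function $F$ is smooth on $\{q\neq0\}$. The function $Q\geq G$ is homogeneous of degree two, and it is smooth and positive away from the origin. On $\Omega=\{F<m\}$ we have
$$
\rho^2+\sigma^2<m,\qquad \mu^2<\varepsilon m,\qquad L^2<1+\varepsilon m .
$$
So $\Omega$ lies in a compact subset of $\{q\neq0\}$ that does not depend on $\varepsilon$, and $Q\leq a+O(\sqrt\varepsilon)$ on $\Omega$. Fix $\varepsilon$ so small that $Q<c$ on $\Omega$.

Choose smooth functions $f,g:[0,\infty)\to[0,\infty)$ with derivatives in $[0,1]$ such that
$$
f=0\text{ near }0,\qquad f=b\text{ on }[m,\infty),\qquad g=0\text{ on }[0,c],\qquad g(t)=t-b\text{ for large }t.
$$
Since $g'\leq1$, we have $g(t)\geq t-b$ for all $t$. Extend $f(F)$ by $b$ over $\{q=0\}$ and set
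$$
K=f(F)+g(Q).
$$
This function is smooth and invariant, and it equals $Q$ outside a compact set. It vanishes near any horizontal lift $z_0\in TS$ of a zero of $H$. Let $y$ be the trajectory given by Theorem \ref{orbit}. We show that $W\leq0$ along $y$, which is the desired contradiction.

Outside $\Omega$ the function $f(F)$ takes its maximal value $b$, so there
$$
W=Q\,g'(Q)-g(Q)-b\leq Q-(Q-b)-b=0 .
$$
Suppose then that $y$ meets $\Omega$. On $\Omega$ we have $K=f(F)$, and the level sets of $F$ in $\Omega$ are compact. So $y$ stays on one of them, and $T=f'(F(y))\in[0,1]$ is constant. The curve $R\circ y$ is a 1-periodic orbit of $T(H+\rho^2+\sigma^2)$ on $TN\times\R^2$. It is constant, because $H$ is admissible and the non-constant orbits of $\rho^2+\sigma^2$ have period $\pi>1$. Hence $\dot y$ is a multiple of $Iy$ at each time, that is, $\nabla K(y)$ is a multiple of $\nabla\mu(y)$. Since $\ip{\nabla\mu(y)}{y}=2\mu(y)=0$, we conclude that $W(y)=-K(y)\leq0$.
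\end{proof}

\section{Lower bounds}\label{sec:lower}
All lower bounds come from the usual cut-off argument.

\begin{Lemma}\label{cutoff}
Let $O\subset M$ be open. Let $E:O\to[c_0,c_1)$ be continuous, proper and onto, and smooth on $\{E>c_0\}$. If all non-constant periodic orbits of $X_E$ in $\{E>c_0\}$ have period at least $T>0$, then $c_{HZ}(M,\omega)\geq T(c_1-c_0)$.
\end{Lemma}
\begin{proof}
Take a smooth function $f$ with $0\leq f'<T$ that vanishes near $c_0$ and is constant near $c_1$. The constant can be arbitrarily close to $T(c_1-c_0)$. Extended to $M$ by this constant, $f\circ E$ is admissible.
\end{proof}

\noindent
On $D_1\cp^n$ take $E=|v|$, as in \cite{Bim23}. It generates the geodesic flow with unit speed, so $c_{HZ}(D_1\cp^n,\dd\lambda)\geq\pi$.

For $\rp^n$, identify $\rp^n\setminus\rp^{n-1}$ with the hemisphere $\{x=(x_0,u)\in S : x_0>0\}$, on which $u\in\R^n$ is a global coordinate. For $0<\varepsilon<1$ put
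$$
E(x,v)=\sqrt{|v|^2+\varepsilon^2/x_0^2},\qquad O=\{E<1\}\subset D_1\rp^n .
$$
The map $E:O\to[\varepsilon,1)$ is onto. It is proper because $E\leq c$ implies $|v|\leq c$ and $x_0\geq\varepsilon/c$. The Hamiltonian $E^2/2$ describes a particle on the sphere in the potential $\varepsilon^2/(2x_0^2)$. Its equations of motion are $\dot x=v$ and
$$
\ddot x=(\varepsilon^2/x_0^3,\,0)-\alpha x,
$$
where $-\alpha x$ is the constraint force. Taking the product with $x$ and using $\ip{\ddot x}{x}=-|v|^2$ gives $\alpha=E^2$, which is conserved. Therefore
$$
\ddot u=-E^2u .
$$
So every non-constant orbit of $E^2/2$ has minimal period $2\pi/E$, and every non-constant orbit of $E$ has minimal period $2\pi$. Lemma \ref{cutoff} gives $c_{HZ}(D_1\rp^n,\dd\lambda)\geq2\pi(1-\varepsilon)$. Letting $\varepsilon\to0$ completes the proof of Theorem \ref{thma}.\qed

\section{A magnetic version}\label{sec:magnetic}
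Let $N=\cp^n$, and put $\omega_s=\dd\lambda-s\,\mathrm{pr}^*\omega_{FS}$ and $\kappa=\sqrt{1+s^2}$. As $l=\pi$, a line has area $2\pi$, so $\omega_{FS}$ pulls back to $\dd\ip{ix}{\dd x}$ on $S$. The level set $\{\mu=-s\}\subset TS$ consists of the pairs $(x,v-isx)$ with $v$ horizontal. On it the canonical 1-form equals $\Pi^*\lambda-s\ip{ix}{\dd x}$. Hence $\Pi$ identifies the reduction of $TS$ at this level with $(T\cp^n,\omega_s)$.

For $s\neq0$, a trajectory that only moves along the circle action can have positive action. The argument of Section \ref{sec:upper} therefore does not apply, and we compactify as in \cite{Bim23}.

\subsection{Compactification}
The next lemma is the part of \cite[Thm.\ C]{Bim23} that we need. We prove it by a formula similar to the one used for $\rp^n$ in \cite{OU16}. Let
$$
M=\cp^n\times\cp^n,\qquad \omega=\tfrac{\kappa-s}{2}\,\omega_{FS}\oplus\tfrac{\kappa+s}{2}\,\omega_{FS},\qquad \Sigma=\{([w],[w']) : w\cdot w'=0\}.
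$$

\begin{Lemma}\label{embed}
$(D_1\cp^n,\omega_s)$ embeds symplectically into $(M\setminus\Sigma,\omega)$.
\end{Lemma}
\begin{proof}
For $x\in S$ and horizontal $v$ with $|v|<1$, put $\delta=\sqrt{1-|v|^2}$ and
$$
q=\sqrt{\kappa+\delta}\;x,\qquad p=\frac{v-isx}{\sqrt{\kappa+\delta}},\qquad w=\frac{q-ip}{\sqrt2},\qquad w'=\frac{\bar q-i\bar p}{\sqrt2}.
$$
Then $|q|^2=\kappa+\delta$, $|p|^2=\kappa-\delta$, $\ip{q}{p}=0$ and $\ip{p}{iq}=-s$. Hence
\begin{equation}\label{norms}
|w|^2=\kappa-s,\qquad |w'|^2=\kappa+s,\qquad w\cdot w'=\delta>0 .
\end{equation}
Multiplying $(x,v)$ by $e^{i\theta}$ replaces $(w,w')$ by $(e^{i\theta}w,e^{-i\theta}w')$. So $([w],[w'])$ defines a smooth map $D_1\cp^n\to M\setminus\Sigma$. It is injective, since by \eqref{norms} the two lines determine $(w,w')$ up to this action, and $(w,w')$ determines $(x,v)$. Finally,
$$
\tfrac12\ip{iw}{\dd w}+\tfrac12\ip{iw'}{\dd w'}=\tfrac12\big(\ip{p}{\dd q}-\ip{q}{\dd p}\big)=\ip{v-isx}{\dd x}.
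$$
By \eqref{norms}, the differential of the left side is the pullback of $\omega$. The differential of the right side is the pullback of $\omega_s$.
\end{proof}

\subsection{Hofer--Zehnder capacity}
We use the following extension of the theorem of Hofer and Viterbo. Unlike the original, it does not require the class $B$ to have the least positive area. Gromov--Witten invariants serve the same purpose in \cite{Bim24}.

\begin{Theorem}[{Lu \cite[Prop.\ 1.7 and Thm.\ 1.13]{Lu06}}]\label{lu}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension at least four, and let $X\subset M$ be a compact submanifold of codimension zero with connected boundary. Let $B\in H_2(M;\Z)$ and $\alpha,\alpha'\in H_*(M;\mathbb Q)$, where $\alpha$ has a representative in $M\setminus X$. If the genus zero Gromov--Witten invariant $\mathrm{GW}_B([\mathrm{pt}],\alpha,\alpha')$ is non-zero, then $c_{HZ}(\operatorname{int}X,\omega)\leq\omega(B)$.
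\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thmb}]
Complex conjugation exchanges $\omega_s$ and $\omega_{-s}$, so assume $s\geq0$. Let $B$ be the class of a line in the first factor of $M$, so that $\omega(B)=\pi(\kappa-s)$. For the product complex structure, the holomorphic spheres in class $B$ are the lines in the slices $\cp^n\times\{\mathrm{pt}\}$. They are regular because $TM$ is generated by holomorphic sections, and $B$ does not split into classes of non-constant holomorphic spheres. The invariant is therefore a direct count. Exactly one of these lines passes through a given generic point and meets $\{\mathrm{pt}\}\times\cp^n$, and it crosses $\Sigma$ once, transversely. Thus
$$
\mathrm{GW}_B([\mathrm{pt}],[\Sigma],[\{\mathrm{pt}\}\times\cp^n])=1 .
$$
Every admissible function on $D_1\cp^n$ is admissible on $D_r\cp^n$ for $r<1$ close to $1$. Applying Theorem \ref{lu} to the image of the closure of $D_r\cp^n$ under the embedding of Lemma \ref{embed}, we obtain $c_{HZ}(D_1\cp^n,\omega_s)\leq\pi(\kappa-s)$.

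For the lower bound take $E=\sqrt{|v|^2+s^2}=|v-isx|$, which maps $D_1\cp^n$ properly onto $[s,\kappa)$. It is the reduction of the length function on $TS$. So its orbits lie over the projected great circles
$$
t\mapsto\Big[x\cos t+\frac{v-isx}{E}\,\sin t\Big]\in\cp^n .
$$
For $v\neq0$, such a curve returns to $[x]$ only when $\sin t=0$. Lemma \ref{cutoff} with $T=\pi$ gives $c_{HZ}(D_1\cp^n,\omega_s)\geq\pi(\kappa-s)$.
\end{proof}

\end{document}
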